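\documentclass[aps,prd,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\pc}{\mathrm{pc}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Optimal combination of photon counting and squeezed light for inference of neutron star postmerger populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Most neutron star postmerger signals will be too weak to detect individually, so their information about dense matter must be combined across many events.
Simulations suggest that photon counting can do this better than squeezed homodyne readout.
In this work, we derive the information that either readout collects from sources uniform in volume, including events of every signal-to-noise ratio and marginalizing over their phase, start time, and other nuisance parameters.
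The two readouts learn from different events.
Counting photons for distant mergers and using squeezed homodyne for nearby ones therefore makes their Fisher informations add.
We prove that, in the limit of small loss and classical noise, this switching readout is optimal among all Gaussian input states, including states entangled with equally lossy ancillas, and all quantum measurements.
The result extends to detector networks linked by classical communication.
Switching yields up to twice the information of the better fixed readout, and its gain over photon counting alone is unbounded.
In an exactly solvable example with Cosmic Explorer noise levels, it yields $1.4$ to $2.1$ times the information of ideal photon counting.
\end{abstract}

\maketitle

\section{Introduction}

The remnant of a binary neutron star merger emits gravitational waves at kilohertz frequencies that depend on the equation of state (EoS) of dense matter.
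In this band, detectors such as Cosmic Explorer (CE)~\cite{Evans} are limited by shot noise, and optical loss limits how far squeezing can reduce it~\cite{Miao}.
Nearly all postmerger signals will be subthreshold, which motivates combining them in a population analysis~\cite{Yang,Criswell}.

Payne, McCuller, and Chatziioannou~\cite{Payne} proposed to read out these signals by counting photons in temporal modes, following Ref.~\cite{McCuller}.
In a simulated catalog, counting constrained the radius $R_{1.6}$ of a $1.6\,M_\odot$ star about twice as well as squeezed homodyne.
That study considered one detector, applied a single readout to the whole catalog, and left open an analytic justification of the advantage.
It also left open whether some other use of squeezed light would beat both readouts.

Related limits are known for signals of a fixed strength.
Photon counting is optimal for measuring weak Gaussian noise with vacuum input~\cite{Ng}.
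Loss removes the benefit of single-mode squeezing for very weak signals, while a lossless ancilla or a non-Gaussian input restores it~\cite{Shi,Gardner,Fadel}.
The quantum limit for the frequency of a single deterministic signal was studied in Ref.~\cite{GardnerBayes}.
A merger population differs from these cases because its signals are not Gaussian and their strengths span orders of magnitude.
For homodyne data, population information is known to come mainly from events near the detection threshold~\cite{Essick,Renzini}.

The idea behind our result is as follows.
Let $s$ be an event's squared signal-to-noise ratio (SNR), $\nu$ the classical noise, and $S$ the total noise of squeezed homodyne, all relative to unsqueezed shot noise.
The information in one event grows as $s^2$ below a knee and at most as $s$ above it.
The knee lies at $s\sim\nu$ for counting and at $s\sim S$ for homodyne.
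The number of events louder than $s$ falls as $s^{-3/2}$, so each readout collects most of its information near its own knee.
When $\nu\ll S$, the two readouts need different events, and a detector that knows the distance from the inspiral can use both.

We make this argument exact and prove the converse.
For $D$ detectors with optical loss $\epsilon$, the largest Fisher information per unit time available from lossy Gaussian light is proportional to
\begin{equation}
J_\opt=[1+o(1)]\left(\frac{D\,\K_\pc}{\nu^{1/2}}+\frac{D^{3/2}\,\K_\hd}{S^{3/2}}\right),\qquad S=\nu+\epsilon\,,
\label{eq:main}
\end{equation}
as the loss and noise tend to zero.
The constants $\K_\pc$ and $\K_\hd$ depend only on the waveform population.
The first term is the information of ideal photon counting, and the second is that of homodyne with unlimited squeezing.
Switching between them attains the sum.

In Sec.~\ref{sec:model}, we define the population and the allowed readouts.
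In Sec.~\ref{sec:single}, we bound the information in one event.
In Sec.~\ref{sec:hier}, we combine events, establish Eq.~\eqref{eq:main}, and solve an example at finite noise.
Implications are discussed in Sec.~\ref{sec:imp}, and the technical estimates are proved in the appendices.

\section{Readout of a postmerger population}
\label{sec:model}

\subsection{Signals and noise}

We consider a finite time window and frequency band around the postmerger peak, spanned by $M$ real orthonormal temporal modes.
As in Ref.~\cite{Payne}, we neglect radiation pressure.
We take the classical and unsqueezed shot-noise spectra, $S_n$ and $S_q$, to be constant over the band, and define $\nu=S_n/S_q>0$.
Quadratures are normalized to unit vacuum variance.

The network consists of $D$ identical, aligned detectors with known time delays.
An event displaces the phase quadratures of detector $k$ by
\begin{equation}
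x_k=\sqrt{s}\,w+\sqrt{\nu}\,\xi_k\in\mathbb{R}^M\,,
\label{eq:x}
\end{equation}
where $w$ is the waveform and the $\xi_k$ are independent standard normal vectors.
We write $x=(x_1,\dots,x_D)$.
With vacuum input, the output is the coherent state $\ket{x}=e^{ix\cdot\hat q/2}\ket{0}$, where $\hat q=\hat a+\hat a^\dagger$.
Normalizing $\E|w|^2=1$ at the true parameter value, each detector receives on average $s/4$ signal photons, and $\nu/4$ noise photons per mode.

The waveform $w=w_\theta(\zeta)$ depends on a population parameter $\theta$, such as $R_{1.6}$, and on random nuisance parameters $\zeta$.
These can include the phase, start time, damping rate, amplitude, and scatter about the frequency--radius relation.
The strength $s$ is known from the inspiral, and we hold the other inspiral parameters fixed.
With $v=\partial_\theta w$, we assume the following.
\begin{enumerate}
\item The distribution of $\zeta$ is known and independent of $\theta$. The waveform is continuously differentiable in $\theta$, with $|w|\le W$ and $|v|\le V$.
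\item The pairs $(w,v)$ and $(-w,-v)$ have the same distribution. A uniform phase guarantees this.
\item The covariance $C=\E[ww^T]$ has a nonzero derivative $C'=\E[vw^T+wv^T]$.
\end{enumerate}
The damped sinusoids of Ref.~\cite{Payne}, with bounded amplitude, are of this form.
Matrix elements below refer to an eigenbasis of $C$, with eigenvalues $\lambda_j$.
Since $C'_{jk}=0$ whenever $\lambda_j=\lambda_k=0$, such terms are omitted from sums.
The letter $c$ denotes positive constants that are independent of $s$, $\nu$, and $\epsilon$ and may change from line to line.

\subsection{Allowed readouts}
\label{subs:class}

We optimize over the following class of readouts.
\begin{enumerate}
\item Each site injects any Gaussian state of its $M$ signal modes and finitely many ancilla modes. There is no limit on the squeezing or on entanglement within the site.
\item Each signal mode loses a fraction $\epsilon\le1/2$ of its light, and each ancilla loses at least that fraction. Loss after the signal is imprinted also rescales $x$, which we absorb in $S_q$.
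\item For $D=1$, any quantum measurement is allowed. For $D>1$, the measurement must be separable, meaning that its elements are sums of products of positive operators at the sites. This includes all local operations with classical communication.
\item The state and measurement may depend on $s$ and on the outcomes of earlier events.
\end{enumerate}
This class contains both readouts of Ref.~\cite{Payne}.
It also contains mode-dependent squeezing, two-mode squeezing, and antisqueezing followed by photon counting.

\subsection{Information rate}

The Fisher information about $\theta$ in one event can be written as
\begin{equation}
F(s)=\sup_t\frac{(\partial_\theta\E t)^2}{\E t^2}=\sup_t\frac{(\partial_\theta \E t)^2}{\Var t}\,,
\label{eq:fisher}
\end{equation}
where $t$ runs over bounded functions of the outcome.
Any statistic of finite variance gives a lower bound.
The expectation includes $\zeta$, so the nuisance parameters are marginalized exactly.
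We denote by $F_\opt(s)$ the supremum of $F(s)$ over the allowed readouts.

For sources uniform in Euclidean volume, the rate of events stronger than $s$ is $\mathcal{R}s^{-3/2}$~\cite{Schutz}.
The information after a time $T_{\rm obs}$ is then $\tfrac32\mathcal{R}T_{\rm obs}J$, where
\begin{equation}
J=\int_0^\infty F(s)\,s^{-5/2}\,ds\,.
\label{eq:J}
\end{equation}
The Cram\'er--Rao uncertainty in $\theta$ scales as $J^{-1/2}$.
By the chain rule for Fisher information, adapting to earlier events cannot raise $J$ above the value $J_\opt$ obtained from $F_\opt$.

\section{Individual-event information}
\label{sec:single}

\subsection{Homodyne readout}

Squeezed homodyne records $\sqrt{s}\,w$ at each site in white noise of variance $S$.
With increasing squeezing, $S$ decreases to $\nu+\epsilon$.
The sum of the $D$ records is a sufficient statistic, so
\begin{equation}
F_\hd(s)=\Phi(Ds/S)\,,
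\end{equation}
where $\Phi(u)$ is the Fisher information of the record $\sqrt{u}\,w+\xi$.
We show in App.~\ref{app:bounds} that
\begin{equation}
\Phi(u)\le c\min(u,u^2)\,.
\label{eq:Phi}
\end{equation}
The $u^2$ behavior is the $\mathrm{SNR}^4$ scaling discussed in Ref.~\cite{Payne}.
Also, $\Phi(u)>0$, because the covariance of the record depends on $\theta$.

\subsection{Photon counting and filter design}

Take vacuum input and a real symmetric $M\times M$ matrix $L$.
Counting photons in the eigenmodes of $L$ at every site measures $t=4\sum_k\hat a_k^\dagger L\hat a_k$.
Given $x$, the counts are independent and Poisson distributed, so $t$ has mean $\sum_kx_k^TLx_k$ and variance $4\sum_k|Lx_k|^2$.
Averaging with Eq.~\eqref{eq:x} gives
\begin{align}
\partial_\theta\E t&=Ds\Tr LC'\,,\\
\Var t&=D\left[2\nu(2+\nu)\Tr L^2+4s(1+\nu)\Tr L^2C+Ds^2\Var(w^TLw)\right].
\label{eq:var}
\end{align}
The last term obeys $\Var(w^TLw)\le W^2\Tr L^2C$.
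We choose
\begin{equation}
L_{jk}=\frac{C'_{jk}}{\Delta_{jk}}\,,\qquad \Delta_{jk}=2\nu+s(\lambda_j+\lambda_k)\,.
\label{eq:L}
\end{equation}
Since $\Tr L^2C=\tfrac12\sum_{jk}L_{jk}^2(\lambda_j+\lambda_k)$, we have $\Var t\le2D(1+\nu+DW^2s/4)\sum_{jk}L_{jk}^2\Delta_{jk}$.
Equation~\eqref{eq:fisher} then gives, at every SNR,
\begin{equation}
F_\pc(s)\ge\frac{D\,F_0(s)}{1+\nu+DW^2s/4}\,,\qquad
F_0(s)=\frac12\sum_{jk}\frac{s^2\,(C'_{jk})^2}{2\nu+s(\lambda_j+\lambda_k)}\,.
\label{eq:pc}
\end{equation}
The function $F_0$ is Tsang's quantum Fisher information for a Poisson state~\cite{TsangPoisson}, evaluated for the intensity matrix $(\nu+sC)/4$.

The filters in Eq.~\eqref{eq:L} generally depend on $s$ and on a preliminary estimate of $\theta$, as is usual in local quantum estimation~\cite{BNG}.
One case needs neither.
If the start time is uniform over a periodic window, $C$ is diagonal in the Fourier basis for every $\theta$.
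A fixed photon-counting spectrometer then measures $t$ for all distances and radii.

\subsection{Limits for arbitrary squeezed light}
\label{subs:sim}

We now show that every lossy Gaussian input can be replaced by two simple resources.
This is a channel simulation argument in the spirit of Refs.~\cite{Pirandola,Takeoka}, with a resource suited to lossy ancillas.
Fix any $r>0$, and consider the pair
\begin{equation}
\psi=\ket{\kappa x}\,,\quad y=x+\sqrt{\delta}\,\eta\,,\qquad\text{with}\quad \kappa=e^{r}\,,\quad\delta=\epsilon\tanh^2r\,.
\label{eq:resource}
\end{equation}
Here $\psi$ is a coherent state and $y$ is a classical record, with $\eta$ standard normal.
\emph{The output of any allowed input state can be prepared from this pair by local operations that do not depend on $x$.}

It suffices to prove this for one site.
A general Gaussian state is a randomly displaced pure state with zero mean, and that displacement can be applied at the end, as can any extra ancilla loss.
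By the Bloch--Messiah decomposition~\cite{Braunstein}, a pure zero-mean Gaussian state is a passive unitary acting on independent squeezed vacua, with parameters $r_i\ge0$.
Equal loss on all modes commutes with this unitary.
Up to that unitary, the output therefore consists of independent modes with quadrature variances
\begin{equation}
V_i^\pm=\epsilon+(1-\epsilon)e^{\pm2r_i}\,,
\end{equation}
displaced by the complex vector $Ux$, where $U^\dagger U=1$.
We treat strongly and weakly squeezed modes separately.

For a mode with $r_i>r$, let $g=\operatorname{sech}^2r_i$ and $\delta_i=\epsilon(1-g)\ge\delta$.
Using $g\cosh2r_i=2-g$, we find
\begin{equation}
(V_i^+-\delta_i)(V_i^--\delta_i)=1+\epsilon(1-g)\left[2-\epsilon(3+g)\right]\ge1\,.
\end{equation}
The mode is thus a physical Gaussian state with additional isotropic classical noise of variance $\delta$.
Let $U_s$ be the map from $x$ to the quadratures of all such modes, viewed as a real matrix.
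It is a contraction.
Displacing by $U_sy$, plus independent noise of covariance $\delta(1-U_sU_s^T)$, reproduces both the signal and the isotropic noise.

For a mode with $r_i\le r$, write $V_i^+=e^{2t_i}$, so that $0\le t_i\le r$.
Since $V_i^-\ge1/V_i^+$, this mode is a pure squeezed state with parameter $t_i$ and additional independent noise.
Moving the displacement through the squeezer turns $(Ux)_i$ into
\begin{equation}
(Nx)_i=\cosh t_i\,(Ux)_i+\sinh t_i\,(U^*x)_i\,,
\end{equation}
with a suitable phase convention for each mode.
Here $U^*$ is the complex conjugate, and we used that $x$ is real.
The complex matrix $N$ has norm at most $\cosh r+\sinh r=\kappa$.
Passive optics with vacuum ancillas can therefore convert $\psi$ into the coherent state displaced by $Nx$.
Squeezing it and adding the noise completes the preparation.

Local operations preserve separability of a measurement, so $F_\opt$ is at most the information in Eq.~\eqref{eq:resource}, for every $r$.
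In App.~\ref{app:bounds} we use this to prove
\begin{align}
\sqrt{F_\opt(s)}&\le\sqrt{\Phi\!\left(\frac{Ds}{\nu+\epsilon\tanh^2r}\right)}+c_r\left(\frac{s}{\sqrt{s+\nu}}+\frac{s}{\sqrt{\epsilon}}\right),
\label{eq:U1}\\
F_\opt(s)&\le c\min\left(\frac{s}{\epsilon},\ \frac{s^2}{s+\nu}+\frac{s^2}{\epsilon^2}\right),
\label{eq:U2}
\end{align}
where $c_r$ may also depend on $r$.
For $s\sim\epsilon\to0$, the last term of Eq.~\eqref{eq:U1} vanishes, and taking $r$ large shows that no allowed readout beats squeezed homodyne.

Faint events call for small $r$.
In App.~\ref{app:faint} we prove that, for each fixed $u>0$ and $\nu/\epsilon^2\to0$,
\begin{equation}
\limsup\frac{F_\opt(\nu u)}{\nu}\le D f_0(u)\,,\qquad f_0(u)\equiv\frac{F_0(\nu u)}{\nu}\,,
\label{eq:U3}
\end{equation}
where $f_0$ does not depend on $\nu$.
Comparison with Eq.~\eqref{eq:pc} shows that no allowed readout beats vacuum input with local photon counting for these events.

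\section{Combined equation-of-state constraints}
\label{sec:hier}

\subsection{Fixed readouts}

For homodyne, a change of variables in Eq.~\eqref{eq:J} gives the exact result
\begin{equation}
J_\hd=\frac{D^{3/2}\K_\hd}{S^{3/2}}\,,\qquad \K_\hd=\int_0^\infty\Phi(u)\,u^{-5/2}\,du\,.
\label{eq:Jhd}
\end{equation}
The constant is finite by Eq.~\eqref{eq:Phi}.

For counting, the identity $\int_0^\infty s^{-1/2}(A+Bs)^{-1}ds=\pi/\sqrt{AB}$ gives
\begin{equation}
\int_0^\infty F_0(s)\,s^{-5/2}\,ds=\frac{\K_\pc}{\sqrt{\nu}}\,,\qquad
\K_\pc=\frac{\pi}{2\sqrt2}\sum_{jk}\frac{(C'_{jk})^2}{\sqrt{\lambda_j+\lambda_k}}\,.
\label{eq:Kpc}
\end{equation}
Setting $s=\nu u$ in Eq.~\eqref{eq:pc} and applying Fatou's lemma yields $\liminf\sqrt{\nu}J_\pc\ge D\K_\pc$ as $\nu\to0$.
The matching upper bound holds for every separable measurement with vacuum input (App.~\ref{app:faint}).
Hence
\begin{equation}
J_\pc=[1+o(1)]\,\frac{D\,\K_\pc}{\sqrt\nu}\,.
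\label{eq:Jpc}
\end{equation}
No choice of filters in the scheme of Ref.~\cite{Payne} can exceed this value.
It depends on the nuisance parameters only through $C$ and $C'$.

Equations~\eqref{eq:Jhd} and~\eqref{eq:Jpc} prove that counting outperforms homodyne once the classical noise is low enough.
To leading order, the condition is
\begin{equation}
\nu<\left(\frac{\K_\pc}{\K_\hd}\right)^2\frac{S^3}{D}\,.
\label{eq:breakeven}
\end{equation}
This is more demanding than the condition $\nu\lesssim S^2/2$ for weak signals of fixed strength in one detector~\cite{Gardner}.
The weak-signal scaling cannot be summed over the population, because $\int s^2s^{-5/2}ds$ diverges at large $s$.

\subsection{Switching readout}

Choose a threshold $s_c$.
For $s<s_c$, inject vacuum in the postmerger band and count photons.
For $s>s_c$, inject squeezed light and use homodyne.

Since $F_0\le cs$, the part of Eq.~\eqref{eq:Kpc} above $s_c$ is at most $cs_c^{-1/2}$.
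By Eq.~\eqref{eq:Phi}, the part of $J_\hd$ below $s_c$ is at most $cs_c^{1/2}S^{-2}$.
Therefore
\begin{equation}
J_\sw\ge\frac{D\K_\pc\nu^{-1/2}-cs_c^{-1/2}}{1+\nu+DW^2s_c/4}+\frac{D^{3/2}\K_\hd}{S^{3/2}}-\frac{cs_c^{1/2}}{S^2}\,.
\label{eq:Jsw}
\end{equation}
With $s_c=S^2$, both subtracted terms are $O(S^{-1})$, which is small compared with $S^{-3/2}$.
Thus $J_\sw\ge[1-o(1)](J_\pc+J_\hd)$ as $S\to0$.
When $\nu\ll S$, any threshold with $\nu\ll s_c\ll S$ also works, so the switching decision needs only a rough distance.

\subsection{Optimality}

We can now state the main result precisely.
\emph{Fix $M$, $D$, and a waveform population obeying the three assumptions of Sec.~\ref{sec:model}.
As $\epsilon\to0$ with $0<\nu\le\epsilon$, the optimum over the readouts of Sec.~\ref{subs:class} obeys Eq.~\eqref{eq:main}, and the switching readout attains it.}

Equation~\eqref{eq:Jsw} gives the lower bound, with squeezing strong enough that $S$ approaches $\nu+\epsilon$.
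For the upper bound, set $S=\nu+\epsilon$, so that $\epsilon\le S\le2\epsilon$.
Fix $\Lambda>1$ and $r>0$, and split Eq.~\eqref{eq:J} into three ranges.
The constants $c$ below come from Eq.~\eqref{eq:U2} and do not depend on $\Lambda$ or $r$.
\begin{enumerate}
\item For $s>\Lambda S$, the bound $F_\opt\le cs/\epsilon$ gives a contribution of at most $c\Lambda^{-1/2}S^{-3/2}$.

\item For $S/\Lambda<s\le\Lambda S$, the last term of Eq.~\eqref{eq:U1} is uniformly $O(\sqrt\epsilon)$.
Also, $\nu+\epsilon\tanh^2r\ge S\tanh^2r$.
The triangle inequality in $L^2(s^{-5/2}ds)$ bounds the contribution by $[D^{3/2}\K_\hd\coth^3r+o(1)]S^{-3/2}$.

\item For $s\le S/\Lambda$, we may pass to a subsequence along which $\nu/\epsilon^2$ either tends to zero or stays bounded away from it.
In the first case, Eq.~\eqref{eq:U2} gives $F_\opt(\nu u)/\nu\le cu^2$, which is integrable against $u^{-5/2}$ on $(0,\Lambda]$.
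The reverse Fatou lemma and Eq.~\eqref{eq:U3} bound the contribution of $s\le\Lambda\nu$ by $[D\K_\pc+o(1)]\nu^{-1/2}$.
By Eq.~\eqref{eq:U2}, the rest of the range contributes at most $c\Lambda^{-1/2}(\nu^{-1/2}+S^{-3/2})$.
In the second case, Eq.~\eqref{eq:U2} bounds the whole range by $c(\nu^{-1/2}+\Lambda^{-1/2}S^{-3/2})$, and $\nu^{-1/2}=o(S^{-3/2})$.
\end{enumerate}
Adding the ranges, taking $\epsilon\to0$, and then letting $\Lambda,r\to\infty$ proves Eq.~\eqref{eq:main}.

The gain over ideal photon counting is
\begin{equation}
\frac{J_\sw}{J_\pc}=[1+o(1)]\left(1+\frac{\K_\hd}{\K_\pc}\sqrt{\frac{D\nu}{S^3}}\right).
\end{equation}
It is unbounded as $\nu/S^3$ grows.
At the break-even point of Eq.~\eqref{eq:breakeven}, switching doubles the information of either fixed readout.

The result also gives the value of a quantum link between the sites.
With joint inputs and measurements, the network is a single detector with waveform $(w,\dots,w)/\sqrt D$ and strength $Ds$, for which $\K_\pc$ and $\K_\hd$ are unchanged.
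The optimum becomes $D^{3/2}(\K_\pc\nu^{-1/2}+\K_\hd S^{-3/2})$.
A link thus improves the counting term by $\sqrt D$ and leaves the homodyne term unchanged.
This parallels the advantage of nonlocal measurements in stellar interferometry~\cite{TsangNonlocal}.

\subsection{An exactly solvable population}
\label{subs:example}

To assess the gain at finite noise, consider one detector and a damped sinusoid with known start time and damping rate, uniform phase, and Rayleigh-distributed amplitude.
Then $w$ is Gaussian with $C=P/2$, where $P$ projects onto the sine and cosine waveforms.
This amplitude is unbounded, but the example can be solved directly.
Appendix~\ref{app:gauss} gives, at every SNR,
\begin{equation}
F_\pc=\frac{s^2\Tr C'^2}{2\nu(2+\nu)+s(1+\nu)}\,,\qquad
F_\hd=\frac{s^2\Tr C'^2}{2S^2+sS}\,.
\label{eq:exact}
\end{equation}
Here $F_\pc$ is the largest information of any measurement with vacuum input.
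It is attained with at most four filters, the eigenvectors of $C'$ with nonzero eigenvalue.

For $\nu(2+\nu)<S^2<1$, the two curves cross at
\begin{equation}
s_c=2\,\frac{S^2-\nu(2+\nu)}{1+\nu-S}\,.
\end{equation}
Integrating over the population gives
\begin{gather}
J_\pc=\frac{\pi\Tr C'^2}{\sqrt{2\nu(1+\nu)(2+\nu)}}\,,\qquad J_\hd=\frac{\pi\Tr C'^2}{\sqrt{2S^3}}\,,\\
J_\sw=\frac{2}{\pi}\left[J_\pc\arctan\sqrt{\frac{s_c(1+\nu)}{2\nu(2+\nu)}}+J_\hd\arctan\sqrt{\frac{2S}{s_c}}\right].
\label{eq:exactsw}
\end{gather}

Table~\ref{tab} evaluates these expressions for $8$\,dB of observed squeezing, the kilohertz value adopted for CE in Ref.~\cite{Payne}.
The first row uses the noise ratio quoted there, and the last row is ten times lower.
The middle row corresponds to the $3607$ noise photons reported there for $10^4$ events and $400$ filters.

\begin{table}[h]
\caption{Information ratios from Eqs.~\eqref{eq:exact}--\eqref{eq:exactsw}, with $S=\nu+10^{-0.8}$. The last column is the unsqueezed SNR at which the readout switches.}
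\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\nu$ & $F_\pc/F_\hd$ as $s\to0$ & $J_\pc/J_\hd$ & $J_\sw/J_\pc$ & $J_\sw/J_\hd$ & $\sqrt{s_c}$\\
\hline
$1.0\times10^{-2}$ & 1.4 & 0.49 & 2.14 & 1.04 & 0.14\\
$3.6\times10^{-3}$ & 3.6 & 0.77 & 1.68 & 1.29 & 0.21\\
$1.0\times10^{-3}$ & 12.7 & 1.42 & 1.36 & 1.93 & 0.24
\end{tabular}
\end{ruledtabular}
\end{table}

Counting is the better readout for weak signals in every row.
Over the whole population, however, it loses to homodyne in the first two rows.
Switching beats both readouts in all three.
It reduces the Cram\'er--Rao radius uncertainty relative to ideal counting by factors of $1.46$, $1.30$, and $1.17$, respectively.

\section{Implications}
\label{sec:imp}

We have found the best use of lossy Gaussian light for measuring the EoS from a postmerger population, in the limit of small loss and classical noise.
The optimal readout needs only the two schemes compared in Ref.~\cite{Payne} and a way to select one before each merger.
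Partial squeezing, entanglement with equally lossy ancillas, and more elaborate measurements add nothing at leading order.
Early warning from the inspiral can supply the required distance, and it has already been considered for retuning CE before a merger~\cite{Tuning}.

The scaling laws also matter for detector design.
At fixed signal calibration, the radius uncertainty scales as $S_n^{1/4}$ under counting and as $S^{3/4}$ under homodyne.
A tenfold reduction of classical noise should therefore improve the counting constraint by a factor of $1.8$, whereas weak-signal scaling predicts $3.2$.
The simulation of Ref.~\cite{Payne} found an improvement from $0.51$\,km to $0.25$\,km.
This is close to our scaling, although one catalog cannot test it.

Our results have several limitations.
First, optimality is asymptotic at fixed $M$.
At CE noise levels we have shown a gain in a solvable example, but we have not shown that switching is exactly optimal there.
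Second, $J$ is a long-run average that neglects cosmological effects.
A short catalog can lack the nearby events that supply $J_\hd$, and will then favor counting more than Table~\ref{tab} suggests.
The single-event results of Sec.~\ref{sec:single} apply to any distance distribution.
Third, Eq.~\eqref{eq:main} covers an unknown start time, but we have not evaluated $\K_\hd$ for that case and have not repeated the simulation of Ref.~\cite{Payne}.

Finally, Eq.~\eqref{eq:main} is a limit on a specific class of readouts.
Non-Gaussian inputs and nearly lossless ancillas lie outside that class and can be more sensitive~\cite{Shi,Gardner,Fadel}, and we have not covered inputs that are entangled across events or adapted within one event.
Equation~\eqref{eq:main} provides the benchmark that such schemes must exceed.

\appendix

\section{Bounds at arbitrary signal strength}
\label{app:bounds}

We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, $\mathbf w=(w,\dots,w)$, and $\mathbf v=\partial_\theta\mathbf w$.
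For any smooth $g$ with bounded gradient,
\begin{equation}
\partial_\theta\E g(x)=\E[\beta(x)\cdot\nabla g(x)]\,,\qquad\beta(x)=\sqrt{s}\,\E[\mathbf v|x]\,.
\label{eq:beta}
\end{equation}
Pairing each waveform with its negative in Bayes' rule gives
\begin{equation}
\beta(x)=\sqrt s\,\frac{\E_\zeta\left[\mathbf v\sinh(\sqrt s\,\mathbf w\cdot x/\nu)\,e^{-s|\mathbf w|^2/2\nu}\right]}{\E_\zeta\left[\cosh(\sqrt s\,\mathbf w\cdot x/\nu)\,e^{-s|\mathbf w|^2/2\nu}\right]}\,.
\end{equation}
Since $|\sinh a|\le\min(1,|a|)\cosh a$, we have $|\beta|\le c\min(\sqrt s,\,s|x|/\nu)$.
It follows that
\begin{equation}
\|x\|_4\le c\sqrt{s+\nu}\,,\qquad\|\beta\|_4\le\frac{cs}{\sqrt{s+\nu}}\,.
\label{eq:moments}
\end{equation}

The score of a homodyne record $y=\sqrt u\,w+\xi$ is $\sqrt u\,\E[v\cdot(y-\sqrt u\,w)|y]$.
Jensen's inequality gives $\Phi(u)\le V^2u$.
The pairing argument also bounds the score by $cu(1+|y|^2)$, so $\Phi(u)\le cu^2$ for $u\le1$.
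This proves Eq.~\eqref{eq:Phi}.

Now consider a measurement on the pair in Eq.~\eqref{eq:resource}.
Constants in what follows may depend on $r$.
Given $y$, the measurement has elements $E_o(y)$, and we may include $y$ in its outcome.
For a bounded statistic $t$, define
\begin{equation}
T(y)=\sum_ot(o,y)E_o(y)\,,\qquad\Theta(y)^2=\E[t^2|y]\,.
\end{equation}
Sums become integrals for continuous outcomes.
The operator inequality $T^2\le\sum_ot^2E_o$ implies
\begin{equation}
\E\left[\|T\psi\|^2\,\middle|\,y\right]\le\Theta^2\,.
\label{eq:norm}
\end{equation}
Applying Eq.~\eqref{eq:beta} to $g(x)=\E[t|x]$ gives $\partial_\theta\E t=A+B$, where
\begin{equation}
A=\E\left[\sigma\braket{\psi|T|\psi}\right],\qquad
B=2\Real\E\braket{\beta\cdot\nabla\psi|T|\psi}\,,\qquad\sigma=\frac{\beta\cdot\eta}{\sqrt\delta}\,.
\end{equation}
Because $\psi=e^{i\kappa x\cdot\hat q/2}\ket0$, we have $\|\beta\cdot\nabla\psi\|=\kappa|\beta|/2$.
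The Cauchy--Schwarz inequality yields
\begin{equation}
|A|\le\frac{\|\beta\|_2}{\sqrt\delta}\,\|t\|_2\,,\qquad|B|\le\kappa\|\beta\|_2\,\|t\|_2\,.
\label{eq:AB}
\end{equation}
With $r=1$, this proves $F_\opt\le cs/\epsilon$.

To sharpen the bound on $A$, split $\sigma=\bar\sigma+\sigma_\perp$ with $\bar\sigma=\E[\sigma|y]$.
The variable $\bar\sigma$ is the score of the record $y$, so its contribution is at most $\sqrt{\Phi(Ds/(\nu+\delta))}\,\|t\|_2$.
For the remainder, let $\tilde x$ be a conditionally independent copy of $x$ given $y$, and let $\tilde\psi=\ket{\kappa\tilde x}$.
Since $\E[\sigma_\perp|y]=0$,
\begin{equation}
\E\left[\sigma_\perp\braket{\psi|T|\psi}\right]
=\E\left[\sigma_\perp\left(\braket{\psi|T|\psi}-\braket{\tilde\psi|T|\tilde\psi}\right)\right]
=\E\left[\sigma_\perp\Real\braket{\psi-\tilde\psi|T|\psi+\tilde\psi}\right].
\end{equation}
We have $\|\psi-\tilde\psi\|\le\kappa|x-\tilde x|/2$ and $\|\sigma_\perp\|_4\le c\|\beta\|_4/\sqrt\delta$.
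H\"older's inequality with Eqs.~\eqref{eq:moments} and~\eqref{eq:norm} then gives
\begin{equation}
|A|\le\left[\sqrt{\Phi\!\left(\frac{Ds}{\nu+\delta}\right)}+\frac{cs}{\sqrt\delta}\right]\|t\|_2\,.
\label{eq:A}
\end{equation}
Together with the bound on $B$ in Eq.~\eqref{eq:AB}, this proves Eq.~\eqref{eq:U1}.
Setting $r=1$ and using $\Phi(u)\le cu^2$ gives the second bound in Eq.~\eqref{eq:U2}.

\section{The faint-event limit}
\label{app:faint}

Fix $r$ and $u$, set $s=\nu u$, and let $\nu/\epsilon^2\to0$.
Equations~\eqref{eq:Phi} and~\eqref{eq:A} give $|A|\le c(\nu/\epsilon)\|t\|_2=o(\sqrt\nu)\|t\|_2$.
We show that
\begin{equation}
|B|\le\kappa\sqrt\nu\left[\sqrt{Df_0(u)}+o(1)\right]\|t\|_2\,,
\label{eq:Bgoal}
\end{equation}
uniformly over separable measurements and statistics.
Equation~\eqref{eq:U3} then follows by taking $r\to0$.

\subsection{Rescaling and test vectors}

Write $x=\sqrt\nu\,z$, $\beta=\sqrt\nu\,\bar\beta(z)$, and $h=\kappa\sqrt\nu/2$, so that $\psi=e^{ihz\cdot\hat q}\ket0$.
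The density $p(z)$ is continuous, positive, even, and independent of $\nu$.
The function $\bar\beta$ is bounded, odd, and independent of $\nu$.
Define
\begin{equation}
G=\E[zz^T]\,,\qquad G'=\E[\bar\beta z^T+z\bar\beta^T]\,.
\end{equation}
Their diagonal site blocks are $G_1=1+uC$ and $uC'$, respectively.

Let $Y=y/\sqrt\delta=\eta+\omega z$, where $\omega=\sqrt{\nu/\delta}\to0$.
The region $|Y|>Y_0$ contributes at most $c\sqrt\nu\,\Pr(|Y|>Y_0)^{1/2}\|t\|_2$ to $B$.
This probability tends to zero as $Y_0\to\infty$, uniformly in $\omega\le1$.
It therefore suffices to work on $|Y|\le Y_0$ for fixed $Y_0$.
There,
\begin{equation}
p(z|y)\propto p(z)\,e^{\omega z\cdot Y-\omega^2|z|^2/2}\,.
\end{equation}
This converges to $p(z)$ uniformly on compact sets.
Conditional expectations of polynomially bounded functions also converge, uniformly in $Y$.

Let $f(z)$ be the uniform density on the cube $[-\sqrt3,\sqrt3]^{DM}$, whose coordinates are independent with unit variance.
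For mode indices $a\ne b$, define
\begin{equation}
e_0=\int f\psi\,dz\,,\qquad e_a=\frac1h\int z_af\psi\,dz\,,\qquad e_{ab}=\int z_az_bf\psi\,dz\,.
\end{equation}
The one-photon states $\ket{1_a}=i\hat q_a\ket0$ are orthonormal.
Expanding the exponential and using the symmetry of $f$ gives, in norm,
\begin{equation}
e_0=\ket0+O(h^2)\,,\qquad e_a=\ket{1_a}+O(h^2)\,,\qquad e_{ab}=O(h^2)\,.
\label{eq:test}
\end{equation}
The density $p(z|y)$ is bounded below on the cube.
The Cauchy--Schwarz inequality and Eq.~\eqref{eq:norm} therefore imply
\begin{equation}
\|Te_0\|\le c\Theta\,,\qquad\|Te_a\|\le c\Theta/h\,.
\label{eq:Te}
\end{equation}

\subsection{Reduction to one-photon matrix elements}

Define the real symmetric matrix $\tau_{ab}=h\Real\braket{e_a|T|e_b}$ and the vector $\gamma_a=\Real\braket{e_a|T|e_0}$.
Both are $O(\Theta)$ by Eq.~\eqref{eq:Te}.
From Eq.~\eqref{eq:test},
\begin{equation}
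\psi=e_0+h\sum_bz_be_b+O\!\left(h^2(1+|z|^2)\right),\qquad
\beta\cdot\nabla\psi=h\sum_a\bar\beta_ae_a+O\!\left(h^2(1+|z|)\right).
\end{equation}
The first expansion and Eq.~\eqref{eq:Te} give
\begin{equation}
\ell_a(z)\equiv\Real\braket{e_a|T|\psi}=\gamma_a+(\tau z)_a+O\!\left(h\Theta(1+|z|^2)\right).
\end{equation}
Let $B(y)$ be the contribution to $B$ conditional on $y$.
The second expansion, Eq.~\eqref{eq:norm}, and $\E[\bar\beta|y]\to0$ give
\begin{equation}
B(y)=2h\,\E[\bar\beta\cdot\ell\,|y]+O(h^2\Theta)=h\left[\Tr\tau G'+o(1)\Theta\right].
\label{eq:By}
\end{equation}
The $e_a$ are orthonormal up to $O(h^2)$, so $|\ell|^2\le[1+O(h^2)]\|T\psi\|^2$.
Averaging this inequality, using $\E[z|y]\to0$, and dropping the nonnegative term $|\gamma|^2$ gives
\begin{equation}
\Tr\tau G\tau\le[1+o(1)]\Theta^2\,.
\label{eq:tau}
\end{equation}

\subsection{Separability}

The states $\psi$ are products over sites, and each factor is real in the basis of number states multiplied by $i^n$, where $n$ is the photon number.
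Transpose site $l$ in this basis.
A separable measurement remains a valid measurement under this operation, with the same outcome probabilities on every $\psi$.
The partial transpose $T^{(l)}$ thus also obeys Eqs.~\eqref{eq:norm} and~\eqref{eq:Te}.

Suppose that mode $b$ is at site $l$ and mode $a$ is at another site.
The test vectors are real product vectors, and transposition exchanges the bra and ket factors at site $l$.
Hence
\begin{equation}
\braket{e_a|T|e_b}=h^{-2}\braket{e_{ab}|T^{(l)}|e_0}=O(\Theta)\,.
\end{equation}
The entries of $\tau$ between different sites are therefore $O(h\Theta)$, and can be dropped from Eqs.~\eqref{eq:By} and~\eqref{eq:tau}.
For $D=1$ there are no such entries, and the measurement is unrestricted.

Let $\tau_k$ be the block of site $k$, and let $Z$ be the symmetric solution of $ZG_1+G_1Z=2uC'$.
In the eigenbasis of $C$, one finds $\Tr ZG_1Z=4f_0(u)$.
A final application of the Cauchy--Schwarz inequality gives
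\begin{equation}
\left|\sum_ku\Tr\tau_kC'\right|=\left|\sum_k\Tr\tau_kG_1Z\right|
\le\left(4Df_0\sum_k\Tr\tau_kG_1\tau_k\right)^{1/2}
\le\left[2\sqrt{Df_0}+o(1)\right]\Theta\,.
\end{equation}
Insert this in Eq.~\eqref{eq:By}, average over $y$ using $\E\Theta\le\|t\|_2$, and let $Y_0\to\infty$.
This proves Eq.~\eqref{eq:Bgoal}.

With vacuum input, the same argument applies with $\kappa=1$ and no record $y$, so $A=0$ and only $\nu\to0$ is needed.
In that case $F\le\|\beta\|_2^2\le cs^2/(s+\nu)$ for all $s$.
The function $u^2/(1+u)$ is integrable against $u^{-5/2}$, so the reverse Fatou lemma gives the upper bound in Eq.~\eqref{eq:Jpc}.

\section{Gaussian waveforms}
\label{app:gauss}

For completeness, we derive the Gaussian-state result behind Eq.~\eqref{eq:exact}; see Refs.~\cite{Ng,Monras} for general treatments.
Let $D=1$, and let $x$ be Gaussian with covariance $\Sigma=\nu+sC$.
Represent states as functions of the amplitude quadrature $q$, with the standard normal measure.
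Then $\hat a=\nabla$, $\hat a^\dagger=q-\nabla$, and the output state has kernel $\rho=\exp(-d^T\Sigma d/8)$, with $d=q-q'$.
For $T=4\hat a^\dagger L\hat a-\Tr L\Sigma$, differentiation gives
\begin{equation}
\tfrac12(T\rho+\rho T)=-\tfrac14d^T(\Sigma L\Sigma+L\Sigma+\Sigma L)d\,\rho\,,\qquad
\partial_\theta\rho=-\tfrac{s}{8}\,d^TC'd\,\rho\,.
\end{equation}
Thus $T$ is the symmetric logarithmic derivative when $2(\Sigma L\Sigma+L\Sigma+\Sigma L)=sC'$.
Measuring it attains the largest information of any measurement~\cite{BC}, and counting photons in the eigenmodes of $L$ does so.
That information is $s\Tr LC'$.
Together with the classical Gaussian formula for homodyne, we obtain
\begin{equation}
F_\pc=\frac12\sum_{jk}\frac{s^2(C'_{jk})^2}{(1+\nu+s\lambda_j)(1+\nu+s\lambda_k)-1}\,,\qquad
F_\hd=\frac12\sum_{jk}\frac{s^2(C'_{jk})^2}{(S+s\lambda_j)(S+s\lambda_k)}\,.
\end{equation}
For $C=P/2$, differentiating $P^2=P$ shows that $C'$ only connects the range of $P$ to its kernel.
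Every nonzero term then has $\{\lambda_j,\lambda_k\}=\{1/2,0\}$, which gives Eq.~\eqref{eq:exact}.
It also follows that $L\propto C'$, and that $C'$ has rank at most four.

\end{document}
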